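# Sharp localization of the stable and unstable manifolds of hyperbolic orbits by Fast Lyapunov Indicators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast Lyapunov Indicators (FLI) measure the finite-time growth of tangent vectors, and their ridges are used to draw stable and unstable manifolds. Guzzo and Lega supported this practice with an upper bound, valid exponentially near the stable manifold of a saddle of a planar area-preserving map, and proposed a modified FLI which records the growth only inside a window. We replace their bound by an asymptotic formula with exponentially small error, valid in a wider region. We then consider hyperbolic periodic orbits of maps and flows in any dimension, with no assumption on the dynamics away from the orbit. We prove that a nearly maximal modified FLI forces the initial condition to be exponentially close to the stable manifold. With one unstable exponent $\chi$, the maxima at time $T$ locate the manifold within $O(e^{-\chi T})$, and this order is sharp. For the traditional FLI we give a necessary and sufficient condition for detection, and we verify it for the standard map at every positive value of the parameter.

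## 1 Introduction

The Fast Lyapunov Indicator was introduced in [9] to separate regular from chaotic motions with short integrations. For a diffeomorphism $\Phi$, a point $z$ and a tangent vector $v$, put $z_j=\Phi^j(z)$ and $v_j=D\Phi^j_zv$. For a function $u\ge0$ consider
$$L^u_T(z,v)=\sum_{j=0}^{T-1}u(z_j)\ln\frac{\|v_{j+1}\|}{\|v_j\|}.\tag{1}$$
The choice $u\equiv1$ gives the traditional FLI, which we denote by $L_T$. The modified FLI of Guzzo and Lega [10] takes for $u$ a cut-off function around a hyperbolic orbit.

The main result of [10], Proposition 1, concerns a saddle with multiplier $\lambda>1$ of a planar area-preserving map. Consider an orbit which starts near a point $z_s$ of the stable manifold $W^s$ and leaves the saddle at time $n<T$, near a point $\zeta$ of the unstable manifold $W^u$. For suitable $v$ the proposition gives
$$\frac{\|D\Phi^T_zv\|}{\|D\Phi^T_{z_s}v\|}\le\Big(1+\frac1T\Big)\frac{\|D\Phi^{T-n}_\zeta\|}{\lambda^{T-n}},\tag{2}$$
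provided that $n/T$ exceeds a threshold larger than $2/3$. Orbits which have not yet left follow the linearized growth with relative error $1/T$. A ridge of the FLI is deduced under the condition that the right side of (2) decays exponentially in $T-n$. The modified FLI is proposed for the other cases and is tested numerically.

The method has since been applied widely to the three-body problem [11, 12, 16]. For the related finite-time Lyapunov exponents, ridges can be misleading, and there are additional criteria relating them to finite-time coherent structures [6, 13, 14]. For Lagrangian descriptors, detection has been proved in model saddles [17]. To our knowledge, these works do not bound the distance from $W^s$ of an arbitrary point at which the indicator is large. The obstacle is that an orbit may return to the saddle many times, and its tangent vector may be folded between the visits.

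We obtain the following results.

* The inequality (2) becomes an asymptotic equality, with an explicit profile, an exponentially small error and a lower threshold for $n/T$ (Theorem 1).
* In any dimension, and allowing any number of returns, the value of the modified FLI bounds the distance from $W^s$ (Theorem 2). Its maxima converge to $W^s$ exponentially, at the optimal rate when there is one unstable direction (Theorem 3).
* The traditional FLI detects $W^s$ if and only if the hyperbolic orbit is more unstable than every other ergodic measure (Theorem 4). Unlike the decay condition of [10], this is compatible with homoclinic points.

Several tools are borrowed. The local part of Theorem 1 is an estimate of Shilnikov type, compare [7]. The control of the returns uses the hyperbolic times of Pliss and of Alves, Bonatti and Viana [1, 20]. The passage from long orbits to maximizing measures is customary in ergodic optimization [5]. The use of volumes for several unstable directions goes back to [4].

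Section 2 contains the statements and Section 3 the examples. The theorems are proved in Section 4, using two lemmas established in Section 5. Section 6 gives the conclusions. Every statement has a counterpart for $W^u$, obtained by replacing $\Phi$ with $\Phi^{-1}$.

## 2 Growth of the tangent vectors and distance from the stable manifold

Let $\Phi$ be a $C^\infty$ diffeomorphism of a complete Riemannian manifold $M$. Let $\Lambda$ be a hyperbolic orbit of saddle type. It may be a periodic orbit of $\Phi$, or a closed orbit of a flow whose time-one map is $\Phi$. Thus $T_\Lambda M=E^u\oplus T\Lambda\oplus E^s$.

We denote by $d$ the dimension of $E^u$ and by $\chi$ the sum of the positive Lyapunov exponents of $\Lambda$. If $d=1$ we put $\nu=\chi$. If $d>1$ we fix any $\nu>0$ smaller than all the positive exponents. The letters $c,C$ denote positive constants independent of $T$, which may change from line to line.

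**The profile of the ridge.** For the first theorem only, we assume the following.

* $M$ is a Euclidean space, or a flat cylinder or torus, and $D\Phi$, $D^2\Phi$ are bounded.
* $\Lambda=\{z_*\}$ is a fixed point with $d=1$ and unstable multiplier $\lambda$, so that $|\lambda|=e^\chi$.

Fix $\mu<1$ larger than $1/|\lambda|$ and than the moduli of the other multipliers. Fix $\Gamma\ge|\lambda|$ such that $\sup_z\|D\Phi^j_z\|\le C\Gamma^j$ for all $j\geq0$. By one-dimensional linearization [21], $W^u$ has a smooth parametrization $P:\mathbb R\to M$ with
$$\Phi(P(x))=P(\lambda x),\qquad P(0)=z_*,\qquad\|P'(0)\|=1 .$$

**Theorem 1.** *For each $z_s\in W^s$ there is a linear form $\ell$, with kernel $T_{z_s}W^s$, having the following property. Let $\gamma$ be a smooth curve with $\gamma(0)=z_s$ and $\ell(\gamma'(0))=1$. For all small $|\varepsilon|$, all $T\geq0$ and all unit vectors $v$,*
$$\big\|\lambda^{-T}D\Phi^T_{\gamma(\varepsilon)}v-\ell(v)P'(\lambda^T\varepsilon)\big\|\le C\mu^n\Big(\frac{\Gamma^2}{|\lambda|}\Big)^{T-n},\tag{3}$$
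*where $n=\min\{T,\lfloor\chi^{-1}\ln(1/|\varepsilon|)\rfloor\}$.*

**Remark.** If $\ell(v)\ne0$, the ratio on the left of (2) therefore equals $\|P'(\lambda^T\varepsilon)\|$, up to an error of the order given in (3).

For a planar area-preserving map, $\mu$ can be taken arbitrarily close to $1/|\lambda|$. The error is then exponentially small in $T$ when $n\ge\alpha T$, for any
$$\alpha>\alpha_*=1-\frac{\chi}{2\ln\Gamma}.$$
Up to terms $O(\ln T)$ in $n$, the threshold of [10] is $\alpha_{GL}=1-\chi/(\chi+\ln\bar\lambda)$, where $\bar\lambda$ is the constant of Lemma 5.2 of that paper. For a nonlinear map, $\bar\lambda>\sup\|D\Phi\|\cdot\sup\|D\Phi^{-1}\|$. The smaller of these suprema is an admissible $\Gamma$, because a $2\times2$ matrix of determinant one and its inverse have comparable norms. Hence $\bar\lambda>\Gamma^2$ and
$$\alpha_{GL}>\max(\alpha_*,2/3).$$
In the range of [10], even $\mu^n\Gamma^{2(T-n)}$ is exponentially small, so the error is negligible also relative to the right side of (2). For the standard map we shall find $\alpha_*=1/2$. $\square$

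**The modified FLI.** We return to the general setting. For a $d$-plane $V\subset T_zM$, let $e^{\rho(z,V)}$ be the factor by which $D\Phi_z$ multiplies $d$-volumes in $V$. With $V_j=D\Phi^j_zV$, define
$$L^u_T(z,V)=\sum_{j=0}^{T-1}u(z_j)\rho(z_j,V_j),\qquad L_T=L^1_T.$$
For $d=1$ this is (1).

A *window of size $r$* is a continuous function $u:M\to[0,1]$ which equals $1$ within distance $r$ of $\Lambda$ and vanishes beyond distance $3r$. The functions used in the computations of [10] have this form.

The whole of $W^s$ may be dense in a chaotic region, so we must specify which part is detected. Fix a small compact neighbourhood $N$ of $\Lambda$, as in Section 4, and put
$$W^s[m]=\{z:\ z_j\notin N\text{ for at most }m\text{ indices }j\ge0\}.$$
These sets increase with $m$, and their union is $W^s$. We also fix an arbitrary compact set $X\supset N$, the region in which orbits are computed.

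**Theorem 2.** *There are $r_0,K>0$ such that the following holds for every window $u$ of size $r\le r_0$, every $T$, and every $(z,V)$ with $z_0,\dots,z_T\in X$. One always has $L^u_T(z,V)\le\chi T+K$. If*
$$L^u_T(z,V)\ge\chi T-D\qquad\text{with}\qquad1\le D\le T/K,$$
*then there is $t\in V$ such that*
$$\exp_zt\in W^s[KD],\qquad\|t\|\le e^{-\nu T+KD}.\tag{4}$$

In flat space $\exp_zt=z+t$. The point $z$ is not assumed to be near $W^s$, the plane $V$ is arbitrary, and homoclinic tangencies are allowed. The next theorem shows that, conversely, every transverse crossing of $W^s$ is detected.

**Theorem 3.** *Let $u$ be a window of size $r\le r_0$. Let $\Sigma$ be a smooth $d$-disc crossing $W^s$ transversally at an interior point $z_s$. Let $V(z)$ be a continuous field of $d$-planes along $\Sigma$, with $V(z_s)$ transverse to $W^s$, and write $L^u_T(z)=L^u_T(z,V(z))$. There are a compact neighbourhood $\Sigma_0$ of $z_s$ in $\Sigma$ and constants $n_0,C$ such that, for all $T$:*

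*(a) $|L^u_T(z_s)-\chi T|\le C$, and every maximum point $z$ of $L^u_T$ on $\Sigma_0$ satisfies*
$$\operatorname{dist}(z,z_s)\le Ce^{-\nu T}.\tag{5}$$

*(b) Let $d=1$ and $z\in\Sigma_0$. Suppose that the orbit makes no return, that is, there are no times $n_0\le i<j<T$ with $z_i\notin N$ and $u(z_j)>0$. Then*
$$\Big|L^u_T(z)-\min\Big\{\chi T,\ \ln\frac1{\operatorname{dist}(z,z_s)}\Big\}\Big|\le C.\tag{6}$$

**Remark.** Formula (6) is the linear decrease observed numerically in [10], and it shows that the slope is exactly one.

For $d=1$ the order in (5) cannot be improved. In the setting of Theorem 1, take $\ell(v)\ne0$ and $\varepsilon=\lambda^{-T}x$. For small $|x|$ the orbit stays in $\{u=1\}$ from a fixed time up to $T$. Hence (3) gives, uniformly in such $x$,
$$L^u_T(\gamma(\lambda^{-T}x),v)-L^u_T(z_s,v)\longrightarrow\ln\|P'(x)\|.$$
If $P'(0)\cdot P''(0)\ne0$, the limit vanishes at $x=0$ and is positive on one side. For large $T$ the maxima then lie at distance at least $ce^{-\chi T}$ from $z_s$. $\square$

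**The traditional FLI.** For an ergodic invariant probability measure $\pi$ carried by $X$, let $\chi(\pi)$ be the sum of its $d$ largest Lyapunov exponents.

**Theorem 4.** *The following are equivalent.*

*(i) $\chi(\pi)<\chi$ for every ergodic invariant probability measure with $\pi(X\setminus\Lambda)=1$.*

*(ii) For every $\eta>0$ there are $\theta>0$ and $T_0$ such that, whenever $T\ge T_0$ and $z_0,\dots,z_T\in X$,*
$$L_T(z,V)\ge(\chi-\theta)T\quad\Longrightarrow\quad\operatorname{dist}(z,W^s[\eta T])\le e^{-(\nu-\eta)T}.$$

At a point of $W^s$ with $V$ transverse, $L_T=\chi T+O(1)$. Thus (ii) applies to the maxima of the FLI on any set of initial conditions which contains such a point and whose orbits stay in $X$.

## 3 Examples: maps of standard type, a false detection, and the tube manifolds

**Maps of standard type.** On the torus $(\mathbb R/2\pi\mathbb Z)^2$ consider
$$\Phi(\varphi,I)=(\varphi+I,\ I+g(\varphi+I)),\qquad g(0)=0,\quad\kappa=g'(0)>0,$$
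with $g$ smooth and periodic. The origin is a saddle with $\lambda+\lambda^{-1}=2+\kappa$. We take it as $\Lambda$, and the whole torus as $X$.

**Proposition 1.** *Suppose that $-\kappa\le g'(\varphi)<\kappa$ for $\varphi\ne0$. Then Theorem 1 holds with $\Gamma=\lambda$, and the conclusions of Theorem 2 hold for the traditional FLI.*

**Proof.** We have $D\Phi_z=A-tY$, where
$$A=D\Phi_0,\qquad t=\kappa-g'(\varphi+I)\in[0,2\kappa],\qquad Y=\begin{pmatrix}0&0\\1&1\end{pmatrix}.$$
Put $\Delta=\lambda-\lambda^{-1}$, so that $\Delta^2=\kappa(\kappa+4)$, and pass to a basis in which $A=\operatorname{diag}(\lambda,\lambda^{-1})$. The identities $\operatorname{tr}Y=1$, $\det Y=0$ and $\det(A-tY)\equiv1$ give
$$Y_{11}=\frac\lambda\Delta,\qquad Y_{22}=-\frac1{\lambda\Delta},\qquad Y_{12}Y_{21}=-\frac1{\Delta^2}.$$
Rescale the basis so that $|Y_{12}|=|Y_{21}|$, and declare it orthonormal. This change of norm alters $L_T$ by a bounded amount. The sum of the squared entries of $D\Phi_z$ is
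$$\|D\Phi_z\|^2+\|D\Phi_z\|^{-2}=\lambda^2+\lambda^{-2}-t(2+\kappa)\Big[2-\frac{t(2+\kappa)}{\kappa(\kappa+4)}\Big].$$
The bracket is at least $4/(\kappa+4)$. Hence $\|D\Phi_z\|\le\lambda$, with equality only if $\varphi+I=0$. In particular we can take $\Gamma=\lambda$.

In the new norm, $\rho_j=\rho(z_j,V_j)\le\chi$ for all $j$. If $\rho_{j-1}=\rho_j=\chi$, then $\varphi_j=\varphi_j+I_j=0$, so $z_j=0$ and $V_j=E^u$. Let $U_\delta$ be the neighbourhood of $(0,E^u)$ given by Lemma 5.2. By compactness, $2\chi-\rho_{j-1}-\rho_j\ge c$ whenever $(z_j,V_j)\notin U_\delta$.

If there are $B$ such times $j<T$ and $L_T\ge\chi T-D$, summation gives $c(B-1)\le2(D+C)$. Lemma 5.2 now yields (4). $\square$

The proposition covers the standard map $g=\kappa\sin\varphi$ for every $\kappa>0$. By Aubry–Mather theory this saddle has homoclinic points $\zeta$, see [3]. At such a point $\|D\Phi^j_\zeta\|/\lambda^j$ has a positive limit, by Theorem 1. So the FLI detects $W^s$ although the exponential decay required in [10] fails.

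Guzzo and Lega consider $g=\sin\varphi/(2+\sigma\cos\varphi)^2$, and report detection for $\sigma=-1$ but not for $\sigma=1$. We can prove both statements, in the sense of Theorem 4(ii). With $s=\cos\varphi$,
$$g'=\frac{2s+2\sigma-\sigma s^2}{(2+\sigma s)^3}.$$

For $\sigma=-1$ we have $\kappa=1$ and
$$1-g'=\frac{(1-s)(s^2-4s+10)}{(2-s)^3},\qquad1+g'\ge\frac{6-10s+6s^2}{(2-s)^3}>0 .$$
Hence Proposition 1 applies.

For $\sigma=1$ we have $\kappa=1/9$. Since $g(\pi/2)=1/4$ and $g<1/4$ on $(0,\pi/2)$, the equation $2\pi-4\phi=g(\phi)$ has a root in $(\pi/2-1/16,\pi/2)$. The points $(-\phi,2\phi)$ and $(\phi,2\pi-2\phi)$ form an orbit of period two. The tangent matrix is the same at both points, and its trace is $2+g'(\phi)$. As $0<\cos\phi<1/16$, we have $g'(\phi)>2/9>\kappa$. This orbit is more unstable than the origin, so (i) and (ii) fail.

**A false detection.** Theorem 2 requires the indicator to be close to $\chi T$, with a tolerance which depends on the map. No tolerance works for all maps, however small the window is. The example below is an affine version of the familiar creation of elliptic islands by tangencies [19].

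**Proposition 2.** *For every $\theta>0$ there is a compactly supported area-preserving diffeomorphism of $\mathbb R^2$, equal to $A=\operatorname{diag}(2,1/2)$ near the origin, with the following property. For every sufficiently small window there is an open disc, disjoint from $W^s$, on which $\liminf_T L^u_T(z,v)/T\ge(1-\theta)\chi$ for $v=(1,0)$.*

**Proof.** Fix an integer $m\geq1$ with $m/(m+1)>1-\theta$. Put $o=(5,0)$ and $H_a=([0,a]\times\{0\})\cup(\{0\}\times[0,1])$. We prescribe $\Phi$ as follows:

* $z\mapsto Az$ near $H_{1/2}$;
* $(x,y)\mapsto o+(y,2-x)$ near $(1,0)$;
* $o+z\mapsto o+A^mz$ near $o+H_{2^{-m}}$;
* $o+(x,y)\mapsto(y,2-x)$ near $o+(1,0)$.

The four sets are disjoint, and so are their images. On small neighbourhoods we thus have an area-preserving embedding of four disjoint closed discs. It extends to a compactly supported area-preserving diffeomorphism, by isotopy extension and Moser's theorem [18].

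Let $n=mk$ with $k$ large. The point $(2^{-n},1)$ has period $n+k+2$. Near it the return map is affine, with linear part $(JA^n)^2=-\mathrm{Id}$, where $J$ is a rotation by a right angle. A small disc around it therefore consists of periodic points and misses $W^s$.

In each cycle, the vector $v$ is horizontal and doubles at each of the $n$ steps near $H_{1/2}$. At all but $C(r)$ of these steps $u=1$, while $u=0$ during the rest of the cycle. Hence
$$\liminf_T\frac{L^u_T}T\ge\frac{n-C(r)}{n+k+2}\ln2,$$
which exceeds $(1-\theta)\chi$ for large $k$. $\square$

**Tube manifolds.** In the planar circular restricted three-body problem, a small Lyapunov orbit around $L_1$ or $L_2$ is hyperbolic in its level of the Jacobi constant, with $d=1$. Theorems 2 and 3 apply to the modified FLI sampled at a constant time step, for orbits staying in a compact collision-free set. Its maxima give the tube manifolds with at least $\chi T/\ln10-O(1)$ correct decimal digits.

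## 4 Proofs

**Proof of Theorem 1.** Choose smooth coordinates $(x,y)$ near $z_*$ in which the local stable manifold is $\{x=0\}$ and $P(x)=(x,0)$. The components of $\Phi$ satisfy
$$\Phi_1(0,y)=0,\qquad\Phi_1(x,0)=\lambda x,\qquad\Phi_2(x,0)=0.$$
Replace $x$ by $x\psi(y)$, where
$$\psi(y)=\prod_{k\ge0}\lambda^{-1}\,\partial_x\Phi_1(\Phi^k(0,y)).$$
The product is smooth, because $\Phi^k(0,y)\to0$ exponentially with all its derivatives, and $\psi(0)=1$. In the new coordinates we also have $\partial_x\Phi_1(0,y)=\lambda$. Therefore
$$\Phi_1=\lambda x+x^2a(x,y),\qquad a(x,0)=0,\qquad\partial_x\Phi_2=O(|y|),$$
with $a$ smooth.

Take $\mu_1<\mu$ satisfying the same requirements as $\mu$. In a small box, and for a suitable norm in $y$, we have $\|\partial_y\Phi_2\|\le\mu_1$ and $|x|\le\mu_1|\Phi_1(x,y)|$. If an orbit $(x_j,y_j)$ stays in the box for $0\le j\le m$, then $|y_j|\le C\mu_1^j$ and $|x_j|\le C\mu_1^{m-j}$. Thus $x_{j+1}=\lambda x_j(1+O(\mu_1^m))$, and
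$$x_m=\lambda^mx_0\,(1+O(m\mu_1^m)).\tag{7}$$
By induction on $m$, the orbit does stay in the box as long as $|\lambda^mx_0|\le c$.

Write the iterates of a bounded initial tangent vector as $\lambda^j(\xi_j,\eta_j)$. Then
$$|\xi_{j+1}-\xi_j|\le C\mu_1^m|\xi_j|+C\mu_1^{m-j}|\eta_j|,\qquad|\eta_{j+1}|\le\frac{\mu_1}{|\lambda|}|\eta_j|+C\mu_1^j|\xi_j|.$$
At each step $\max(|\xi_j|,|\eta_j|)$ grows by a factor of at most $1+C(\mu_1^j+\mu_1^{m-j})$, so it is bounded uniformly in $m$. The second inequality, and then the first, give
$$|\eta_j|\le C\mu_1^j,\qquad|\xi_m-\xi_0|\le Cm\mu_1^m.\tag{8}$$

Fix $n_1$ such that $\Phi^{n_1}(z_s)$ lies on $\{x=0\}$, inside the box, and set $\ell(v)=\lambda^{-n_1}dx(D\Phi^{n_1}_{z_s}v)$. Its kernel is $T_{z_s}W^s$. Apply (7) and (8) to the point $\Phi^{n_1}(\gamma(\varepsilon))$ and the corresponding image of $v$. For these,
$$x_0=\lambda^{n_1}\varepsilon(1+O(\varepsilon)),\qquad\xi_0=\lambda^{n_1}\ell(v)+O(\varepsilon).$$
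If $n\ge n_1$ and $|\lambda^n\varepsilon|\le c$, then $|\varepsilon|\le\mu^n$, and in the original coordinates we obtain
$$\Phi^n(\gamma(\varepsilon))=P(\lambda^n\varepsilon)+O(\mu^n),\qquad\lambda^{-n}D\Phi^n_{\gamma(\varepsilon)}v=\ell(v)P'(\lambda^n\varepsilon)+O(\mu^n).\tag{9}$$
For bounded $T$ the theorem is trivial. Otherwise the $n$ of the statement meets these two conditions after subtraction of a fixed integer, which only changes $C$ in (3).

Let $j=T-n$. The chain rule gives
$$\|D^2\Phi^j\|\le C\sum_{i<j}\Gamma^{j-1-i}\Gamma^{2i}\le C\Gamma^{2j},\qquad D\Phi^j_{P(x)}P'(x)=\lambda^jP'(\lambda^jx).$$
Applying $D\Phi^j$ to (9), we get
$$\lambda^{-n}D\Phi^T_{\gamma(\varepsilon)}v=\ell(v)\lambda^jP'(\lambda^T\varepsilon)+O(\mu^n\Gamma^{2j}),$$
which is (3). $\square$

**Estimates near the hyperbolic orbit.** We use the stable manifold theorem and the usual construction of adapted norms [15]. From now on lengths are measured in a smooth metric, equivalent to the given one, with these properties along $\Lambda$:

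* $E^u$, $T\Lambda$ and $E^s$ are orthogonal;
* $D\Phi$ contracts $E^s$ and is an isometry on $T\Lambda$;
* $D\Phi$ expands $E^u$ by at least $e^\nu$, and by exactly $e^\chi$ if $d=1$.

The function $\rho$, the windows and $\exp$ still refer to the original metric.

Let $f$ and $\tilde f$ be the distances from the local stable and unstable manifolds, and let $h=\max(f,\tilde f)$. Near $\Lambda$, the function $h$ is comparable to the distance from $\Lambda$. The normal spaces of the two manifolds along $\Lambda$ are $E^u$ and $E^s$. Taylor's formula at the nearest point of each manifold gives, for some $q<1$,
$$f(\Phi z)\ge e^{\nu-Ch(z)}f(z)\ge f(z)/q,\qquad\tilde f(\Phi z)\le q\tilde f(z)\tag{10}$$
on $N=\{h\le R\}$, if $R$ is small. For $d=1$ it also gives $f(\Phi z)\le e^{\chi+Ch(z)}f(z)$. In particular, a forward orbit contained in $N$ lies on $W^s$, and a full orbit contained in $N$ lies in $\Lambda$.

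A *passage* is an interval $I$ of times at which $z_j\in N$. By (10),
$$\sum_{j\in I}h(z_j)\le C\qquad\text{for every passage }I.\tag{11}$$

Along $\Lambda$, the bundle $\bigwedge^dTM$ is the invariant sum of the line bundle $F^+=\bigwedge^dE^u$ and a bundle $F^-$ whose exponents are smaller than $\chi$. Choose smooth norms in which $\bigwedge^dD\Phi$ multiplies lengths by exactly $e^\chi$ on $F^+$, and by at most $q_0e^\chi$ on $F^-$, with $q_0<1$. Extend the splitting and the norms smoothly to a neighbourhood of $\Lambda$, and put $|w|_*=\max(|w^+|,|w^-|)$.

If a $d$-vector $w$ represents the plane $V$ at $z\in N$, its image $w'$ satisfies
$$\big||w'^+|-e^\chi|w^+|\big|\le Ch(z)|w|_*,\qquad|w'^-|\le q_0e^\chi|w^-|+Ch(z)|w|_* .$$
Define the slope $\omega(V)=|w^-|/|w^+|\in[0,\infty]$, and put $\rho^*=\ln(|w'|_*/|w|_*)$ and $V'=D\Phi_zV$. Taking $q>q_0$ and reducing $R$, we find $c_0\in(0,\chi]$ such that
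$$\rho^*\le\chi+Ch\quad\text{always},\qquad\rho^*\le\chi-c_0\quad\text{if }\omega(V')>1,\tag{12}$$
$$\rho^*\ge\chi-Ch\quad\text{and}\quad\omega(V')\le q\,\omega(V)+Ch\le1\qquad\text{if }\omega(V)\le1.\tag{13}$$
This fixes $N$. By (11) and (13), a passage which starts with $\omega\le1$ satisfies
$$\sum_{j\in I}\big(h(z_j)+\omega(V_j)\big)\le C.\tag{14}$$
Since $|\cdot|_*$ is equivalent to the original volume norm, along any passage
$$\rho(z_j,V_j)=\rho^*(z_j,V_j)+b_{j+1}-b_j,\qquad|b_j|\le C.\tag{15}$$

Let $G$ be the bundle of $d$-planes tangent to $M$, let $\hat\Phi$ be the map induced on $G$, and let $\hat\Lambda=\{(z,E^u_z):z\in\Lambda\}$. Near $\hat\Lambda$, the function $h+\omega$ is comparable to the distance from $\hat\Lambda$. For small $\delta$ we put
$$U_\delta=\{h<\delta,\ \omega<\delta\},\qquad B_\delta=\#\{0\le j<T:\ (z_j,V_j)\notin U_\delta\}.$$

Finally, $\Phi^{\pm1}$ are Lipschitz near $\Lambda$. So an orbit which travels between $\{u>0\}$ and the complement of $N$, in either direction, has at least $m(r)$ intermediate points in $N\cap\{u=0\}$, where $m(r)\to\infty$ as $r\to0$.

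**Proof of Theorem 2.** The upper bound on $L^u_T$ is contained in Lemma 5.1. Take $\delta$ from Lemma 5.2. If $\chi T-L^u_T\le D$ and $D\ge1$, the two inequalities of Lemma 5.1 give $B_\delta\le CD$. For $K$ large enough, Lemma 5.2 then applies and gives (4). $\square$

**Proof of Theorem 3.** Along the local stable manifold, the map induced by $D\Phi$ on the normal spaces has Jacobian $e^{\chi+O(h)}$. By (11) and transversality, volumes in $V(z_s)$ grow at least like $ce^{\chi j}$. By (12), the slope along this orbit cannot remain above $1$. By (13), it therefore tends to zero.

Choose $n_0$ such that, from time $n_0$ on, the orbit of $z_s$ lies in the interior of $\{u=1\}$ and has slope less than $1$. By (11)–(13) and (15), for $T\geq n_0$,
$$|L^u_T(z_s)-L^u_{n_0}(z_s)-\chi(T-n_0)|\le C_1,$$
where $C_1$ is independent of $r$ and $z_s$. This proves the first assertion.

Choose $\Sigma_0$ so small that its points satisfy
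$$u(z_{n_0})=1,\qquad\omega(V_{n_0})\le1,\qquad|L^u_{n_0}(z)-L^u_{n_0}(z_s)|\le1 .$$
By transversality of $\Sigma$, we can also require that $f(z_{n_0})$ be comparable to $\operatorname{dist}(z,z_s)$.

It suffices to treat $T>n_0$. If $L^u_T(z)\ge L^u_T(z_s)$, then
$$\chi(T-n_0)-L^u_{T-n_0}(z_{n_0},V_{n_0})\le C_1+1.$$
By Lemma 5.1, $u(z_j)$ vanishes for at most $2(C_0+C_1+1)/c_0$ times in $[n_0,T)$. Reduce $r_0$ so that $m(r)$ exceeds this number. Then $[n_0,T)$ is a passage, and (10), (11) give
$$R\ge f(z_{T-1})\ge ce^{\nu T}f(z_{n_0}).$$
This proves (5).

For (b), let $z\ne z_s$ and let $n$ be the first time after $n_0$ with $z_n\notin N$. Then $f(z_{n-1})\le R<f(z_n)$. The two-sided form of (10), together with (11), gives
$$\chi n=\ln(1/\operatorname{dist}(z,z_s))+O(1).$$
By (11), $u(z_j)=1$ at all but a bounded number of times in $[n_0,n)$, the bound depending on $r$. By hypothesis, $u(z_j)=0$ for $n\le j<T$. Hence (12), (13) and (15) give $L^u_T(z)=\chi\min(T,n)+O(1)$, which is (6). $\square$

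**Proof of Theorem 4.** Assume (i), and suppose that (ii) fails for some $\eta$. Then there are orbit segments in $X$, with $T\to\infty$ and $\liminf L_T/T\ge\chi$, which violate the distance bound. Along a subsequence, the measures $T^{-1}\sum_{j<T}\delta_{(z_j,V_j)}$ converge to a $\hat\Phi$-invariant probability measure $\hat\pi$ with $\int\rho\,d\hat\pi\ge\chi$.

Consider an ergodic component of $\hat\pi$, with projection $\pi$ on $X$. Since $L_T\le\ln\|\bigwedge^dD\Phi^T\|$, the mean of $\rho$ for this component is at most $\chi(\pi)$. This number equals $\chi$ if $\pi(\Lambda)=1$, and is smaller otherwise. Therefore $\hat\pi$ is carried by the fibres over $\Lambda$, and $\int\rho\,d\hat\pi=\chi$.

For a fixed small window it follows that $L^u_T/T\to\int u\rho\,d\hat\pi=\chi$. Theorem 2 applies with $D=o(T)$, and contradicts the choice of the segments.

Conversely, assume (ii), and let $\pi$ be ergodic with $\pi(X)=1$ and $\chi(\pi)\ge\chi$. By the theorems of Birkhoff and Oseledets [2], there are a $\pi$-generic point $z$, with orbit in $X$, and a plane $V$ such that $L_T(z,V)/T\to\chi(\pi)$.

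Let $\eta<\nu/2$. For all large $T$, some point of $W^s[\eta T]$ lies within $2e^{-\nu T/2}$ of $z$. Let $e^b>1$ bound $\|D\Phi\|$ on a neighbourhood of $X$. The two orbits stay within $2e^{-\nu T/4}$ of each other for $j\le\nu T/(4b)$. So all but at most $\eta T$ of these points $z_j$ are that close to $N$. Letting $T\to\infty$, we get
$$\int\min\{1,\operatorname{dist}(\cdot,N)\}\,d\pi\le4b\eta/\nu .$$
Since $\eta$ is arbitrary, $\pi(N)=1$. By invariance, $\pi(\Lambda)=1$. $\square$

## 5 Two technical lemmas

The first lemma shows that the difference $\chi T-L^u_T$ controls the time spent away from $\hat\Lambda$. The second constructs a point of $W^s$ when this time is short.

**Lemma 5.1.** *There are $r_0,C_0>0$ with the following property. Let $u$ be a window of size $r\le r_0$, and let $(z,V)\in G$. Call a time $j$ exceptional if $u(z_j)=0$, or if $u(z_j)>0$ and $\omega(V_{j+1})>1$. If $[0,T)$ contains $\mathcal E$ exceptional times, then*
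$$\chi T-L^u_T(z,V)\ge\frac{c_0}2\,\mathcal E-C_0,\qquad B_\delta\le C_\delta(1+\mathcal E),$$
*where $C_\delta$ is independent of $u$, $z$, $V$ and $T$.*

**Proof.** Write $u_j,\rho_j,\rho^*_j$ for the values along the orbit. There is $A>1$, independent of $r$, such that $u=1$ where $h\le r/A$, and $u=0$ outside $\{h\le Ar\}\subset N$.

Let $I$ be a maximal passage in $[0,T)$. Along it $f$ increases geometrically and $\tilde f$ decreases geometrically. Hence the sets
$$\{j\in I:h(z_j)\le r/A\}\subset\{j\in I:h(z_j)\le Ar\}$$
are intervals, and their difference has a number of elements bounded independently of $r$. So the total variation of $u_j$ on $I$ is uniformly bounded. Summation by parts in (15) gives
$$\Big|\sum_{j\in I}u_j(\rho_j-\rho^*_j)\Big|\le C.$$

By (12), and since $0\le u_j\le1$, we have $\chi-u_j\rho^*_j\ge-Ch(z_j)$ at all times of $I$, and $\chi-u_j\rho^*_j\ge c_0$ at the exceptional ones. If there are $\mathcal E_I$ of the latter, (11) gives
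$$\sum_{j\in I}(\chi-u_j\rho_j)\ge c_0\mathcal E_I-C_0,\tag{16}$$
with $C_0$ independent of $r$.

Choose $r_0$ so that $m(r)\ge2C_0/c_0$ for $r\le r_0$. If $I$ meets $\{u>0\}$ and does not begin at time $0$, then $\mathcal E_I\ge m(r)$, and the right side of (16) is at least $c_0\mathcal E_I/2$. For a passage beginning at time $0$ we use (16) as it is. Each remaining time has $u_j=0$ and contributes $\chi\ge c_0$. Adding the contributions proves the first inequality.

Times outside $N$ are exceptional, so there are at most $\mathcal E+1$ maximal passages. In each of them, $\omega\le1$ after the first non-exceptional time. By (14), at most $C/\delta$ of the later times of the passage lie outside $U_\delta$. This proves the second inequality. $\square$

**Lemma 5.2.** *There are $\delta,K_0>0$ with the following property. If $z_0,\dots,z_T\in X$ and $T>K_0B_\delta$, then there is $t\in V$ such that*
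$$\exp_zt\in W^s[B_\delta],\qquad\|t\|\le e^{-\nu T+K_0(1+B_\delta)}.$$

**Proof.** *Step 1: constants.* The Levi-Civita connection splits each vector $\xi$ tangent to $G$ into a horizontal part $\xi^h$, identified with its projection on $M$, and a vertical part $\xi^v$. Give $G$ the metric in which these parts are orthogonal, with the usual metric on the fibres.

There are $p<1$ and $\delta_1\le\min(R,1)$ such that, at each $(z,V)\in U_{\delta_1}$:

1. $\|v\|\le p\|D\Phi_zv\|$ for $v\in V$;
2. the derivative of $\hat\Phi$ along the fibre has norm at most $p$;
3. if $f(z)>0$, then $f$ is smooth near $z$ and $\|df|_V\|\ge1/2$.

Property 1 follows by continuity from the expansion of $E^u$. On $\hat\Lambda$, the derivative along the fibre is the map $H\mapsto D\Phi\circ H\circ(D\Phi|_{E^u})^{-1}$ on $\operatorname{Hom}(E^u,T\Lambda\oplus E^s)$. Its norm is at most $e^{-\nu}$, which gives property 2. Property 3 holds because, near $\Lambda$, the gradient of $f$ is a unit vector close to $E^u$.

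Fix $\tau\in(0,1)$ such that the closed $\tau$-neighbourhood of $U_{\delta_1/2}$ lies in $U_{\delta_1}$. Let $S$ be the image under $\exp_z$ of a small ball in $V$, whose radius is the same for all $z\in X$. Let $\hat S=\{(y,T_yS):y\in S\}$ be its lift to $G$.

Take $Q>1$ which bounds $\|D\hat\Phi\|$ and $\|(D\Phi)^{-1}\|$ over the closed $1$-neighbourhood of $X$. By compactness we can also require $|\xi^v|\le Q|\xi^h|$ for all vectors tangent to any such $\hat S$. Choose $\beta\in(0,1)$ with
$$\bar p=p\,(Q^2/p)^\beta<1.$$
None of these constants depends on $\delta\le\delta_1/2$, which will be fixed in Step 4.

*Step 2: a hyperbolic time.* Put $\hat z_j=(z_j,V_j)$, and call $j$ good if $\hat z_j\in U_\delta$. Let $B(i,k)$ be the number of times in $[i,k)$ which are not good, and let $B=B(0,T)=B_\delta$.

Let $n\in[0,T]$ maximize $\beta n/2-B(0,n)$. If $K_0\ge2/\beta$, comparison with the value at $T$ gives $n\ge T-2B/\beta>0$. Comparison with the value at $i<n$ gives $B(i,n)\le\beta(n-i)/2$. In particular $k=n-1$ is good, and
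$$k\ge T-1-2B/\beta,\qquad B(i,k)\le\beta(k-i)\quad\text{for }0\le i\le k.\tag{17}$$

*Step 3: the iterates of the disc.* For $y\in S$ put $\hat y_j=\hat\Phi^j(y,T_yS)$. Call $y$ close if $\operatorname{dist}(\hat y_j,\hat z_j)<\tau$ for $0\le j\le k$. In that case $\hat y_j\in U_{\delta_1}$ at every good time $j\le k$.

Let $y$ be close and let $\xi_0$ be tangent to $\hat S$ at $\hat y_0$. Put $\xi_j=D\hat\Phi^j\xi_0$, $a_j=|\xi^h_j|$ and $e_j=|\xi^v_j|$. Put $p_j=p$ at good times and $p_j=Q$ otherwise. The vector $\xi^h_j$ lies in the plane $\hat y_j$, so properties 1 and 2 give
$$a_j\le p_ja_{j+1},\qquad e_{j+1}\le p_je_j+Qa_j,\qquad e_0\le Qa_0 .$$
From the first inequality and (17),
$$Q^{B(i,k)}a_i\le p^{k-i}(Q^2/p)^{B(i,k)}a_k\le\bar p^{\,k-i}a_k .$$
From the other two, for $j\le k$,
$$e_j\le Q^{1+B(0,k)}a_0+\sum_{i<j}Q^{1+B(i,k)}a_i\le\frac{2Q}{1-\bar p}\,a_k .$$
Consequently
$$|\xi_j|\le C_2a_k\quad\text{for }0\le j\le k,\qquad C_2=1+\frac{2Q}{1-\bar p}.\tag{18}$$

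We also need a finer bound on $a_0$. The logarithm of the least expansion of $D\Phi$ on a plane is a locally Lipschitz function on $G$, and it is at least $\nu$ on $\hat\Lambda$. It is therefore at least $\nu-C(h+\omega)$ on $U_{\delta_1}$. The good times in $[0,k)$ form at most $B+1$ intervals, and (14) applies to the orbit $\hat y_j$ on each of them. Hence
$$a_0\le e^{-\nu(k-B)+C(B+1)}Q^Ba_k.\tag{19}$$

*Step 4: reaching the stable manifold.* Fix $\delta$ so small that $4C_2\delta$ is less than $\tau$ and less than the distance in $S$ from $z$ to the boundary of $S$. This can be done uniformly in $(z,V)$.

If $f(z_k)=0$, put $z'=z$. Otherwise move $y$ in $S$, starting from $z$, so that $\Phi^k(y)$ follows at unit speed the steepest descent of $f$ restricted to $\Phi^k(S)$. By property 3, this is a smooth differential equation on the open set of close points with $f(\Phi^ky)>0$, and $f$ decreases at rate at least $1/2$.

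Since $f(z_k)<\delta$, the maximal solution lasts less than $2\delta$. By (18), each $\hat y_j$ travels a distance at most $2C_2\delta<\tau/2$. So $y$ converges to a close point $z'$ in the interior of $S$. By maximality of the solution, $f(\Phi^kz')=0$.

The orbit of $z'$ lies in $N$ at the good times before $k$. It also lies in $N$ at all times from $k$ on, because $f$ remains zero and $\tilde f$ decreases. Thus $z'\in W^s[B]$.

Finally write $z'=\exp_zt$. Integrating (19) along the path gives $\|t\|\le e^{-\nu k+C(B+1)}$. The first inequality of (17) completes the proof. $\square$

## 6 Conclusions

The modified FLI of Guzzo and Lega, with a sufficiently small window, localizes the stable manifold of every hyperbolic periodic orbit of saddle type, whatever the dynamics outside the window. The difference between $\chi T$ and the computed value bounds the distance from the manifold. With one unstable direction the maxima have error $O(e^{-\chi T})$, and this order is optimal. The window can be dispensed with, in the sense of Theorem 4, exactly when all other ergodic measures are less unstable than the orbit.

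We have not evaluated $r_0$ and $K$ for specific systems, so the theorems do not certify the particular window sizes used in published computations. Normally hyperbolic manifolds of higher dimension, on which the expansion rate may vary from orbit to orbit, are not covered.

## References

[1] J. F. Alves, C. Bonatti, M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding. Invent. Math. 140 (2000).

[2] L. Arnold, *Random Dynamical Systems*. Springer (1998).

[3] V. Bangert, Mather sets for twist maps and geodesics on tori. Dynamics Reported 1 (1988).

[4] G. Benettin, L. Galgani, A. Giorgilli, J.-M. Strelcyn, Lyapunov characteristic exponents for smooth dynamical systems and for Hamiltonian systems; a method for computing all of them. Meccanica 15 (1980).

[5] J. Bochi, Ergodic optimization of Birkhoff averages and Lyapunov exponents. Proc. ICM 2018; arXiv:1712.01612.

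[6] M. Branicki, S. Wiggins, Finite-time Lagrangian transport analysis: stable and unstable manifolds of hyperbolic trajectories and finite-time Lyapunov exponents. arXiv:0908.1129.

[7] B. Deng, The Šil'nikov problem, exponential expansion, strong λ-lemma, C¹-linearization, and homoclinic bifurcation. J. Differential Equations 79 (1989). See also [8].

[8] L. P. Shilnikov, On a Poincaré–Birkhoff problem. Math. USSR Sbornik 3 (1967).

[9] C. Froeschlé, E. Lega, R. Gonczi, Fast Lyapunov indicators. Application to asteroidal motion. Celest. Mech. Dyn. Astron. 67 (1997).

[10] M. Guzzo, E. Lega, Evolution of the tangent vectors and localization of the stable and unstable manifolds of hyperbolic orbits by Fast Lyapunov Indicators. SIAM J. Appl. Math. 74 (2014); arXiv:1307.6731, whose numbering we follow.

[11] M. Guzzo, E. Lega, Geometric chaos indicators and computations of the spherical hypertube manifolds of the spatial circular restricted three-body problem. Physica D (2018).

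[12] M. Guzzo, E. Lega, Theory and applications of fast Lyapunov indicators to model problems of celestial mechanics. Celest. Mech. Dyn. Astron. (2023).

[13] G. Haller, A variational theory of hyperbolic Lagrangian coherent structures. Physica D 240 (2011).

[14] D. Karrasch, Attracting Lagrangian coherent structures on Riemannian manifolds. arXiv:1311.5043.

[15] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*. Cambridge University Press (1995).

[16] E. Lega, M. Guzzo, Three-dimensional representations of the tube manifolds of the planar restricted three-body problem. Physica D (2016).

[17] C. Lopesino, F. Balibrea-Iniesta, V. J. García-Garrido, S. Wiggins, A. M. Mancho, A theoretical framework for Lagrangian descriptors. arXiv:1705.10213.

[18] J. Moser, On the volume elements on a manifold. Trans. Amer. Math. Soc. 120 (1965).

[19] S. Newhouse, Quasi-elliptic periodic points in conservative dynamical systems. Amer. J. Math. 99 (1977).

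[20] V. A. Pliss, On a conjecture of Smale. Differ. Uravn. 8 (1972).

[21] S. Sternberg, Local contractions and a theorem of Poincaré. Amer. J. Math. 79 (1957).
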